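\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\intr}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}(d)}
\newcommand{\Skew}{M^{d\times d}_{\mathrm{skew}}}
\newcommand{\Rig}{\mathcal R}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpr}[1]{\langle #1\rangle}

\title[Korn's inequality for log-concave measures]{A characterization of Korn's inequality\\ for log-concave measures}
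\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which log-concave measures on $\R^d$ satisfy Korn's inequality, the geometric rigidity estimate, and the Poincar\'e--Korn inequality. In each case the best $L^p$ constant is comparable to an explicit geometric quantity, read off the sublevel sets of the potential. Unlike the Poincar\'e inequality, Korn's inequality can fail for a smooth and uniformly convex potential. The characterization also gives the sharp form, for convex potentials, of the Hessian condition of Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $V:\R^d\to[0,\infty]$ be convex and lower semicontinuous, with
\begin{equation}\label{eq:V}
\min V=0,\qquad 0<\int_{\R^d}e^{-V}\,dx<\infty .
\end{equation}
We call such a function a \emph{convex potential}. We write $\mu=e^{-V}dx$ and we let $\Omega$ be the interior of $\{V<\infty\}$. Up to a constant factor, which plays no role below, every absolutely continuous log-concave probability measure has this form.

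The symmetric gradient of a vector field $u$ is $Eu\coloneqq\frac12(\nabla u+\nabla u^T)$. Its kernel is the space of infinitesimal rigid motions
\[
\Rig\coloneqq\{x\mapsto Ax+b:\ A\in\Skew,\ b\in\R^d\}.
\]
We study three inequalities for $u\in W^{1,p}_{\rm loc}(\Omega;\R^d)$. They are \emph{Korn's inequality}
\begin{equation}\label{eq:K}\tag{K}
\inf_{A\in\Skew}\|\nabla u-A\|_{L^p(\mu)}\le K_p\,\|Eu\|_{L^p(\mu)},
\end{equation}
its nonlinear counterpart, the \emph{geometric rigidity estimate}
\begin{equation}\label{eq:R}\tag{R}
\inf_{Q\in\SO}\|\nabla u-Q\|_{L^p(\mu)}\le R_p\,\|\dist(\nabla u,\SO)\|_{L^p(\mu)},
\end{equation}
and the \emph{Poincar\'e--Korn inequality}
\begin{equation}\label{eq:P}\tag{P}
\inf_{a\in\Rig}\|u-a\|_{L^p(\mu)}\le P_p\,\|Eu\|_{L^p(\mu)}.
\end{equation}
The symbols $K_p$, $R_p$, $P_p$ stand for the best constants, with the value $\infty$ when the inequality fails.

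We compute these three constants for every convex potential, up to factors that depend only on $d$ and $p$. The answer differs from the one for the full gradient, which we describe first.

\subsection{Background theory for the gradient}
Every log-concave probability measure satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\inf_{c\in\R}\|\varphi-c\|_{L^2(\mu)}\le C\,\|\nabla\varphi\|_{L^2(\mu)} ,
\end{equation}
by results of Kannan, Lov\'asz and Simonovits~\cite{KLS} and Bobkov~\cite{Bobkov}. No regularity of $V$ is needed. In a fixed dimension the best constant is determined, up to a factor, by the covariance of $\mu$. Thus the behavior of $V$ at infinity does not matter.

\subsection{Background theory for the symmetric gradient}
For Lebesgue measure on a bounded Lipschitz domain, and in particular on a convex body, \eqref{eq:K} and \eqref{eq:P} are classical. The estimate \eqref{eq:R} is due to Friesecke, James and M\"uller~\cite{FJM}. The dependence of Korn's constant on the domain is studied in~\cite{HP,KO,Duran,CD}. For John domains and distance weights see~\cite{JK,LG}.

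Weighted inequalities on the whole space come from kinetic theory, where they are used to prove convergence to equilibrium in a confining potential. Duan~\cite{Duan} obtained \eqref{eq:P} for $p=2$ by compactness, under a growth condition on $\nabla V$. The most general result known to us is due to Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot~\cite[Theorem~1]{CDHMM}. It states that \eqref{eq:K} and \eqref{eq:P} hold for $p=2$ if $V\in C^2(\R^d)$, the finite measure $\mu$ satisfies \eqref{eq:poincare}, and
\begin{equation}\label{eq:H}
\text{for every $\eps>0$ there is $C_\eps$ such that}\quad|D^2V|\le\eps|\nabla V|^2+C_\eps .
\end{equation}
Convexity is not assumed there. Courtade and Fathi~\cite{CF} later showed that the Gaussian measure minimizes $P_2$ under moment constraints.

These results leave open whether a condition like \eqref{eq:H} is needed when $V$ is convex. Convex bodies and Gaussian measures satisfy Korn's inequality, and \eqref{eq:poincare} is automatic. One might therefore expect all log-concave measures to satisfy it. We are not aware of any earlier counterexample or necessary condition in this class.

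\subsection{Main results}
All balls $B(y,\rho)$ are closed. We write $\inr K$ for the inradius of a convex body $K$. The sublevel sets $L_s\coloneqq\{V\le s\}$ are convex bodies for $s>0$. We fix a minimum point $x_0$ of $V$ and set
\[
D\coloneqq\diam L_2,\qquad r\coloneqq\inr L_2 .
\]
For $k\in\{1,2\}$ and a point $x$ with $2\le V(x)<\infty$, define
\[
\alpha_k(x)\coloneqq\inf\left\{\frac{|x-y|^k}{\rho}\ :\ \rho>0,\ B(y,\rho)\subset L_{V(x)-1}\right\}.
\]
Thus $1/\alpha_1(x)$ measures the largest angle under which $x$ sees a ball lying one unit of potential below it. Finally, let
\[
\A_k(V)\coloneqq\frac{D^k}{r}+\sup_{2\le V(x)<\infty}\alpha_k(x)\in(0,\infty],
\]
where the supremum of the empty set is $0$.

\begin{theorem}\label{thm:main}
There is a constant $C=C(d,p)$ such that every convex potential satisfies
\begin{align*}
C^{-1}\A_1(V)&\le K_p\le C\A_1(V) &&\text{if }1<p<\infty,\\
C^{-1}\A_1(V)&\le R_p\le C\A_1(V) &&\text{if }1<p<\infty,\\
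C^{-1}\A_2(V)&\le P_p\le C\A_2(V) &&\text{if }1\le p<\infty.
\end{align*}
The lower bounds remain true if \eqref{eq:K} and \eqref{eq:P} are tested only with $u\in C_c^\infty(\R^d;\R^d)$, and \eqref{eq:R} only with $u-\mathrm{id}\in C_c^\infty(\R^d;\R^d)$.
\end{theorem}

In qualitative terms, the first two lines read as follows.

\begin{corollary}\label{cor:equiv}
For a convex potential, these four properties are equivalent:
\begin{enumerate}
\item[(a)] \eqref{eq:K} holds for some $p\in(1,\infty)$;
\item[(b)] \eqref{eq:R} holds for some $p\in(1,\infty)$;
\item[(c)] \eqref{eq:K} and \eqref{eq:R} hold for all $p\in(1,\infty)$;
\item[(d)] there is $c>0$ such that, whenever $2\le V(x)<\infty$, the set $L_{V(x)-1}$ contains a ball $B(y,\rho)$ with $\rho\ge c|x-y|$.
\end{enumerate}
\end{corollary}

The theorem also yields analytic sufficient conditions. The first one removes the smallness of $\eps$ from \eqref{eq:H}. The second one involves no derivatives, and it covers all uniformly convex potentials.

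\begin{corollary}\label{cor:suff}
Let $V$ be a convex potential.
\begin{enumerate}
\item[(i)] Suppose that $V\in C^2(\R^d)$ and $|D^2V|\le\Lambda(1+|\nabla V|^2)$ for some $\Lambda<\infty$. Then \eqref{eq:K} and \eqref{eq:R} hold for $1<p<\infty$, and \eqref{eq:P} holds for $1\le p<\infty$.
\item[(ii)] Suppose that $\int e^{\eps|x|^2}d\mu<\infty$ for some $\eps>0$. Then \eqref{eq:P} holds for $1\le p<\infty$.
\end{enumerate}
\end{corollary}

Neither condition can be weakened by an unbounded factor, and (ii) has no analogue for \eqref{eq:K}.

\begin{theorem}\label{thm:counter}
Let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There are convex potentials $V_1,V_2,V_3\in C^\infty(\R^d)$ and a constant $C$ such that:
\begin{enumerate}
\item[(i)] $D^2V_1\ge\mathrm{Id}$ and $|D^2V_1|\le C\omega(|x|)(1+|\nabla V_1|^2)$, but \eqref{eq:K} and \eqref{eq:R} fail for every $p\in(1,\infty)$;
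\item[(ii)] $|D^2V_2|\le C\omega(|x|)$, but \eqref{eq:P} fails for every $p\in[1,\infty)$;
\item[(iii)] $V_3(x)\ge|x|^2/\omega(|x|)-C$, but \eqref{eq:P} fails for every $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

If smoothness is not required, there are counterexamples in closed form.

\begin{example}\label{ex}
Let $d=2$ and $\gamma>1$. Consider the log-concave measure
\[
\mu_\gamma=\exp\left(-\frac{|x_1|^\gamma}{(1-|x_2|)^{\gamma-1}}\right)\mathbf 1_{\{|x_2|<1\}}\,dx .
\]
Then \eqref{eq:K} fails for every $\gamma>1$, and \eqref{eq:P} holds exactly when $\gamma\ge2$. Near the point $(t,0)$, the density changes on the scale $t^{1-\gamma}$ in the first variable and $t^{-\gamma}$ in the second. So the measure behaves there like a beam of aspect ratio $t$, which bends with little strain.
\end{example}

Our last result shows that this example is the worst possible: a log-concave measure never loses more than one power of $|x|$. Put
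\[
\eta_0(x)\coloneqq\frac{D}{D+|x-x_0|}.
\]

\begin{theorem}\label{thm:weight}
Let $1<p<\infty$. For every convex potential and every $u\in W^{1,p}_{\rm loc}(\Omega;\R^d)$,
\[
\inf_{A\in\Skew}\|\eta_0\,(\nabla u-A)\|_{L^p(\mu)}\le C(d,p)\,\frac Dr\,\|Eu\|_{L^p(\mu)},
\]
and the corresponding form of \eqref{eq:R} holds. For the measures $\mu_\gamma$, the displayed inequality fails with every constant if $\eta_0$ is replaced by $\eta_0^\beta$ with $\beta<1$.
\end{theorem}

\begin{remark}
Adding a bounded function to $V$ changes the best constants by bounded factors. Hence the characterization extends to bounded perturbations of convex potentials. We do not treat other non-convex potentials, and we do not track the dependence of the constants on $d$.
\end{remark}

\section{Preliminaries}

Here we collect some facts about convex sets, and then prove the three inequalities on a convex body with the right dependence on its shape. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and $p$. Matrices carry the Frobenius norm, and $|K|$ is the Lebesgue measure of $K$.

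\subsection{Convex potentials}
By \eqref{eq:V} and lower semicontinuity, the sets $L_s$ are compact. For $s>0$ they have non-empty interior, as one sees by shrinking a ball of $\Omega$ towards $x_0$. We also recall that a lower semicontinuous convex function is continuous on every segment on which it is finite.

\begin{lemma}\label{lem:basic}
Let $2\le V(x)<\infty$. Then
\begin{align}
\dist(x,L_{V(x)-t})&\le tD/2\qquad\text{for }0\le t\le V(x),\label{eq:dist}\\
\alpha_k(x)&\le\frac{2\,(D+|x-x_0|)^k}{r\,(V(x)-1)^{k-1}} .\label{eq:alpha}
\end{align}
\end{lemma}

\begin{proof}
For $0\le s\le V(x)$, the point $x_0+s(x-x_0)/V(x)$ lies in $L_s$. The choice $s=2$ gives $|x-x_0|/V(x)\le D/2$. The choice $s=V(x)-t$ then gives \eqref{eq:dist}.

The set $L_1$ contains $x_0+\frac12(L_2-x_0)$. Hence it contains a ball $B(y_0,r/2)$ with $|y_0-x_0|\le D$. Let $t=1/(V(x)-1)\le1$. On the ball $(1-t)x+tB(y_0,r/2)$ we have $V\le(1-t)V(x)+t=V(x)-1$. Using this ball in the definition of $\alpha_k(x)$ gives \eqref{eq:alpha}.
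\end{proof}

\subsection{John's ellipsoid}
Let $K$ be a convex body. By John's theorem there are $x_K\in K$, an orthonormal basis $v_1,\dots,v_d$ and numbers $\lambda_1\ge\dots\ge\lambda_d>0$ such that, with $Tx=\sum_i\lambda_ix_iv_i$,
\begin{equation}\label{eq:john}
K=x_K+TK_0,\qquad B(0,1)\subset K_0\subset B(0,d).
\end{equation}
In particular
\begin{equation}\label{eq:axes}
2\lambda_1\le\diam K\le2d\lambda_1,\qquad\lambda_d\le\inr K\le d\lambda_d .
\end{equation}
Norms on a finite-dimensional space are equivalent. So \eqref{eq:john} implies
\begin{equation}\label{eq:poly}
|K|\,\sup_K|\pi|^p\le C\int_K|\pi|^p\,dx\qquad\text{for polynomials $\pi$ of degree at most $2$.}
\end{equation}

Now let $y\in K$, $0<\theta\le1$ and $K'=y+\theta(K-y)$. Every affine map $a$ satisfies $\sup_K|a|\le2\theta^{-1}\sup_{K'}|a|$. Applying \eqref{eq:poly} on $K'$, we obtain
\begin{equation}\label{eq:affine}
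\int_K|a|^p\,dx\le C\theta^{-d-p}\int_{K'}|a|^p\,dx .
\end{equation}

\subsection{The three inequalities on a convex body}\label{sec:body}
To treat the inequalities together, we use the following notation.
\[
\begin{array}{c|c|c|c|c|c}
\text{case}&w&\Ncal&f&k&p\\ \hline
\eqref{eq:K}&\nabla u&\Skew&|Eu|&1&1<p<\infty\\
\eqref{eq:R}&\nabla u&\SO&\dist(\nabla u,\SO)&1&1<p<\infty\\
\eqref{eq:P}&u&\Rig&|Eu|&2&1\le p<\infty
\end{array}
\]
In all cases the elements of $\Ncal$ are affine maps, constant in the first two. In those two cases $f=\dist(\nabla u,\Ncal)$.

The only substantial result that we quote is the following. In the cases \eqref{eq:K} and \eqref{eq:R}, for every ball $B$ and every $u\in W^{1,p}(B;\R^d)$ there is $Q\in\Ncal$ with
\begin{equation}\label{eq:ball}
\int_B|\nabla u-Q|^p\,dx\le C\int_Bf^p\,dx .
\end{equation}
In the first case this is the classical Korn inequality. In the second it is \cite[Theorem~3.1]{FJM} for $p=2$; see \cite{CS,CDM} for $1<p<\infty$. By scaling, $C$ does not depend on $B$.

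The next lemma is proved by standard methods. We give the proof because we need the exact powers of the diameter and of the inradius.

\begin{lemma}\label{lem:body}
Let $K$ be a convex body, and let $u\in W^{1,p}_{\rm loc}(\intr K;\R^d)$ with $f\in L^p(K)$. In each of the three cases there is $a\in\Ncal$ such that
\[
\|w-a\|_{L^p(K)}\le C\,\frac{(\diam K)^k}{\inr K}\,\|f\|_{L^p(K)} .
\]
\end{lemma}

\begin{proof}
We may assume that $x_K=0$ in \eqref{eq:john}.

\emph{The case \eqref{eq:P}.} Put $v(x)=T^Tu(Tx)$ on $K_0$. This substitution maps $\Rig$ onto itself, and $Ev(x)=T^TEu(Tx)\,T$. Hence $|Ev|\le\lambda_1^2|Eu\circ T|$ and $|u\circ T|\le\lambda_d^{-1}|v|$. By \eqref{eq:axes}, it suffices to find $a\in\Rig$ with
\[
\|v-a\|_{L^p(K_0)}\le C\|Ev\|_{L^p(K_0)}.
\]

Consider the projected increments
\[
q(x,y)\coloneqq\dpr{v(y)-v(x),y-x}.
\]
We estimate them by integrating along segments, as in \cite{Mengesha} and \cite[Lemma~3.1]{ARB}. For smooth $v$,
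\[
q(x,y)=\int_0^1\dpr{Ev((1-t)x+ty)(y-x),\,y-x}\,dt .
\]
Apply Jensen's inequality. Then take $(1-t)x+ty$ as a new variable, in place of $y$ if $t\ge\frac12$ and in place of $x$ if $t<\frac12$. This gives
\begin{equation}\label{eq:q}
\|q\|\coloneqq\|q\|_{L^p(K_0\times K_0)}\le C\|Ev\|_{L^p(K_0)} .
\end{equation}
For general $v$, we obtain \eqref{eq:q} on $tK_0$, $t<1$, by mollification, and then let $t\uparrow1$.

Let $G=B(0,\frac12)$. Expanding $q$ and using $\int_Gy\,dy=0$, we find
\[
\int_Gq(x,y)\,y\,dy=-\Big(\int_Gy_1^2\,dy\Big)\big(v(x)-Fx-b\big)
\]
for some matrix $F$ and some vector $b$. Thus $\tilde v(x)\coloneqq v(x)-Fx-b$ satisfies $\|\tilde v\|_{L^p(K_0)}\le C\|q\|$. It follows that the function
\[
\dpr{F(y-x),y-x}=q(x,y)-\dpr{\tilde v(y)-\tilde v(x),y-x}
\]
has norm at most $C\|q\|$ in $L^p(G\times G)$. That norm is equivalent to the norm of the symmetric part $F^{\rm sym}$, so $|F^{\rm sym}|\le C\|q\|$. By \eqref{eq:q}, we may take $a(x)=(F-F^{\rm sym})x+b$.

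\emph{The cases \eqref{eq:K} and \eqref{eq:R}.} As in \cite{KO,FJM}, we combine interior estimates with a weighted Poincar\'e inequality; for the latter see also \cite{BS}. Let $\delta=\dist(\cdot,\partial K)$. We claim that every $F\in C^1(\intr K)$ admits a constant $\bar F$ with
\begin{equation}\label{eq:wp}
\|F-\bar F\|_{L^p(K)}\le C\,\frac{\diam K}{\inr K}\,\|\delta\,\nabla F\|_{L^p(K)} .
\end{equation}
Write $\delta_0=\dist(\cdot,\partial K_0)$. We have $\delta(Tx)\ge\lambda_d\delta_0(x)$ and $|\nabla(F\circ T)|\le\lambda_1|\nabla F|\circ T$. By \eqref{eq:axes}, it is therefore enough to prove the claim for $K=K_0$.

In that case $\delta_0\ge1-t$ on $tK_0$. Let $\bar F$ be the mean of $F$ over $\frac12K_0$. The Poincar\'e inequality on the convex set $\frac12K_0$ gives
\[
\|F-\bar F\|_{L^p(\frac12K_0)}\le C\|\delta_0\nabla F\|_{L^p(K_0)}.
\]
For $\xi\in\partial K_0$, apply Hardy's inequality
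\[
\int_{1/2}^1|h|^p\,dt\le C\int_{1/4}^{1/2}|h|^p\,dt+C\int_{1/4}^1(1-t)^p|h'|^p\,dt
\]
to $h(t)=F(t\xi)-\bar F$. In the coordinates $x=t\xi$, Lebesgue measure is the product of $t^{d-1}dt$ and a measure on $\partial K_0$. Integration in $\xi$ now proves \eqref{eq:wp}.

Take a Whitney covering of $\intr K$ by balls $B_i=B(x_i,\rho_i)$ with $\rho_i=\delta(x_i)/10$, such that the balls $4B_i$ have bounded overlap. Let $(\varphi_i)$ be a smooth partition of unity, with $\varphi_i$ supported in $2B_i$ and $|\nabla\varphi_i|\le C/\rho_i$. Let $Q_i\in\Ncal$ be given by \eqref{eq:ball} on $4B_i$, and set $F=\sum_i\varphi_iQ_i$.

If $2B_i$ meets $2B_j$, then $\rho_i$ and $\rho_j$ are comparable and $|4B_i\cap4B_j|\ge c|B_i|$. Hence
\[
|B_i|\,|Q_i-Q_j|^p\le C\int_{4B_i\cup4B_j}f^p\,dx .
\]
For each $i$ there are at most $C$ such indices $j$. On $B_i$ we have $\nabla F=\sum_j(Q_j-Q_i)\otimes\nabla\varphi_j$. Moreover $|\nabla u-F|^p\le\sum_i\varphi_i|\nabla u-Q_i|^p$. Summing over $i$, we get
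\[
\|\nabla u-F\|_{L^p(K)}+\|\delta\,\nabla F\|_{L^p(K)}\le C\|f\|_{L^p(K)} .
\]
By \eqref{eq:wp}, the asserted estimate holds with a constant matrix $\bar F$ in place of $a$. Finally, $\dist(\bar F,\Ncal)\le|\nabla u-\bar F|+f$ almost everywhere. So we may replace $\bar F$ by a nearest point of $\Ncal$.
\end{proof}

\section{Proof of the main result}

\subsection{Proof of the upper bound}
We propagate the estimate of Lemma~\ref{lem:body} outwards from $L_2$. Passing from $L_s$ to $L_{s+M}$ costs a factor that is polynomial in $M$ and independent of the shape of these sets. The weight gains $e^{-M}$, so the iteration converges once $M$ is large. The shape enters only in the coefficient of $f$, which is why the final bound is linear in $\A_k(V)$.

The passage between two levels is made on the following cells.

\begin{lemma}\label{lem:cell}
Let $s\ge2$, $M\ge1$, $\theta=1/(M+1)$ and $x\in L_{s+M}\setminus L_s$. Let $y$ be the point of $L_{s-1}$ nearest to $x$, and set
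\[
\ell=|x-y|,\qquad S=L_{s+M}\cap B(x,\ell).
\]
Then $S$ is a convex body containing $y$, and:
\begin{enumerate}
\item[(i)] $y+\theta(S-y)\subset S\cap L_s$;
\item[(ii)] $\diam S\le D/\theta$;
\item[(iii)] there is $x'\in S$ with $V(x')=s$ and
\[
\frac{(\diam S)^k}{\inr S}\le8\,\theta^{-2}\alpha_k(x'),\qquad k=1,2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ is compact and convex, and it contains $x$ and $y$. For $z\in S$,
\[
V(y+\theta(z-y))\le(1-\theta)(s-1)+\theta(s+M)=s .
\]
This proves (i). Property (ii) follows from \eqref{eq:dist} with $t=V(x)-s+1\le1/\theta$.

The function $V$ is continuous on $[y,x]$, and $V(y+\theta(x-y))\le s<V(x)$. So there is $x'\in[y,x]$ with $V(x')=s$ and $\ell'\coloneqq|x'-y|\ge\theta\ell$. The triangle inequality gives
\[
\dist(x',L_{s-1})=\ell',\qquad B(x',\ell')\subset B(x,\ell).
\]

Let $B(z,\rho)$ be any ball in $L_{s-1}$. Then $|x'-z|\ge\max\{\ell',\rho\}$. Shrink this ball towards $x'$ by the factor $\tau=\ell'/(2|x'-z|)\le\frac12$. The new ball lies in $L_s$ by convexity. Its center is at distance $\ell'/2$ from $x'$, and its radius is $\tau\rho\le\ell'/2$. Therefore it lies in $S$, and
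\[
\inr S\ge\frac{\ell'\rho}{2|x'-z|}\ge\frac{(\ell')^k}{2}\cdot\frac{\rho}{|x'-z|^k}.
\]
In particular $S$ has non-empty interior. Optimizing over the ball gives $\inr S\ge(\theta\ell)^k/(2\alpha_k(x'))$. Since $\diam S\le2\ell$, (iii) follows.
\end{proof}

We allow a weight in the upper bound, so that it also covers Theorem~\ref{thm:weight}.

\begin{proposition}\label{prop:upper}
Consider one of the three cases of Section~\ref{sec:body}. Let $\eta\equiv1$ or $\eta=\eta_0$, and suppose that
\[
\A\coloneqq\frac{D^k}{r}+\sup_{2\le V(x)<\infty}\eta(x)\,\alpha_k(x)<\infty .
\]
Let $u\in W^{1,p}_{\rm loc}(\Omega;\R^d)$ with $f\in L^p(\mu)$. Then there is $a_0\in\Ncal$ such that
\[
\|\eta\,(w-a_0)\|_{L^p(\mu)}\le C\A\,\|f\|_{L^p(\mu)} .
\]
\end{proposition}

\begin{proof}
Note that $f\in L^p(L_s)$ for every $s$. Let $a_0$ be given by Lemma~\ref{lem:body} on $L_2$, and define
\[
I(s)\coloneqq\int_{L_s}\eta^p|w-a_0|^p\,dx,\qquad J(s)\coloneqq\int_{L_s}f^p\,dx .
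\]
Since $\eta\le1$, we have
\begin{equation}\label{eq:start}
I(2)\le C\A^pJ(2).
\end{equation}

\emph{Claim.} There is $C_0=C_0(d,p)$ such that, for all $s\ge2$ and $M\ge1$,
\begin{equation}\label{eq:step}
I(s+M)\le C_0(M+1)^{d+2p}\,I(s)+C_0(M+1)^{d+4p}\,\A^pJ(s+M).
\end{equation}

Fix $x\in L_{s+M}\setminus L_s$. Take $\theta,y,\ell,S,x'$ from Lemma~\ref{lem:cell}, and let $S'=y+\theta(S-y)$. By Lemma~\ref{lem:body} and Lemma~\ref{lem:cell}(iii), there is $a\in\Ncal$ with
\[
\int_S|w-a|^p\le C\theta^{-2p}\alpha_k(x')^p\int_Sf^p .
\]
By \eqref{eq:affine}, the affine map $a-a_0$ satisfies
\[
\int_S|a-a_0|^p\le C\theta^{-d-p}\left(\int_{S'}|w-a_0|^p+\int_{S'}|w-a|^p\right).
\]
Since $S'\subset S\cap L_s$, these two estimates give
\[
\int_S|w-a_0|^p\le C\theta^{-d-p}\left(\int_{S\cap L_s}|w-a_0|^p+\theta^{-2p}\alpha_k(x')^p\int_Sf^p\right).
\]
Lemma~\ref{lem:cell}(ii) implies $\sup_S\eta\le2\theta^{-1}\inf_S\eta$. Also $x'\in S$ and $\eta(x')\alpha_k(x')\le\A$. Hence
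\begin{equation}\label{eq:local}
\int_S\eta^p|w-a_0|^p\le C\theta^{-d-2p}\left(\int_{S\cap L_s}\eta^p|w-a_0|^p+\theta^{-2p}\A^p\int_Sf^p\right).
\end{equation}

Each point $x$ of the bounded set $L_{s+M}\setminus L_s$ is the center of one of the balls $B(x,\ell)$, and the radii are bounded. By Besicovitch's theorem, countably many of these balls cover that set, with overlap bounded in terms of $d$ only. Summing \eqref{eq:local} over the corresponding cells and adding $I(s)$ proves the claim.

\emph{Conclusion.} Fix $M=M(d,p)\ge1$ so large that $C_0(M+1)^{d+2p}e^{-M}\le\frac12$. For $j\ge0$ put
\[
s_j=2+jM,\qquad X_j=e^{-s_j}I(s_j),\qquad Y_j=e^{-s_j}J(s_j).
\]
By \eqref{eq:start} and \eqref{eq:step},
\[
X_0\le C\A^pY_0,\qquad X_{j+1}\le\tfrac12X_j+C\A^pY_{j+1}.
\]
By induction, $X_j\le C\A^p\sum_{i\le j}2^{i-j}Y_i$. Therefore $\sum_jX_j\le C\A^p\sum_jY_j$. This is the desired estimate, because
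\[
e^{-M-2}e^{-V}\le\sum_{j\ge0}e^{-s_j}\mathbf 1_{L_{s_j}}\le2e^{-V}\qquad\text{on }\R^d.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}
The test fields are the Kirchhoff--Love displacements of plate theory. Fields of this type also show that Korn's inequality fails on domains with outward cusps~\cite{ADL}. What has to be proved here is that a large value of $\alpha_k(x)$ always forces $\mu$ to look like a thin plate near $x$.

\subsubsection{Bending a single cell}

\begin{lemma}\label{lem:bend}
Let $1\le p<\infty$, $m\ge2$, $x\in L_m$ and $\ell>0$. Put $B=B(x,\ell)$ and $S=L_m\cap B$. Assume that:
\begin{itemize}
\item $V\ge m-2$ in $\intr B$;
\item $V(y)\le m-1$ for some $y\in B$;
\item $\diam S\ge\ell$.
\end{itemize}
Set $\kappa=(e^{-m}|S|)^{1/p}>0$. Then there is $u\in C_c^\infty(\intr B;\R^d)$ such that
\begin{equation}\label{eq:strain}
\|Eu\|_{L^p(\mu)}\le C\kappa\,\inr S
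\end{equation}
and, for every matrix $F$ and every affine map $a$,
\begin{equation}\label{eq:far}
\|\nabla u-F\|_{L^p(B,\mu)}\ge c\,\kappa\,\ell,\qquad\|u-a\|_{L^p(B,\mu)}\ge c\,\kappa\,\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
The set $S$ is a convex body, because $x$ belongs to the convex body $L_m$. Let $\tau=v_1$ and $\nu=v_d$ be the directions of the longest and the shortest axis in \eqref{eq:john} for $K=S$. They are orthogonal, since $d\ge2$. Fix $\chi\in C_c^\infty(\intr B(0,1))$ with $\chi=1$ near $B(0,\frac12)$. Define
\[
t(z)=\dpr{\tau,z-x},\qquad h(z)=\dpr{\nu,z-y},\qquad\psi(z)=\chi\Big(\frac{z-x}{\ell}\Big)\,t(z)^2,
\]
and let
\[
u\coloneqq\psi\,\nu-h\,\nabla\psi .
\]
Then $\nabla u=\nu\otimes\nabla\psi-\nabla\psi\otimes\nu-hD^2\psi$. Hence $Eu=-hD^2\psi$, and $|Eu|\le C|h|\mathbf 1_B$.

By \eqref{eq:john} and \eqref{eq:axes}, we have $|h|\le2d\inr S$ on $S$. If $j\ge0$ and $z\in L_{m+j}\cap B$, then
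\[
V\Big(y+\frac{z-y}{1+j}\Big)\le\frac{j(m-1)+m+j}{1+j}=m .
\]
Thus $L_{m+j}\cap B\subset y+(1+j)(S-y)$. So this set has measure at most $(1+j)^d|S|$, and $|h|\le2d(1+j)\inr S$ on it.

Split $B\cap\{V<\infty\}$ into $S$ and the layers $B\cap(L_{m+j}\setminus L_{m+j-1})$, $j\ge1$. Since $V\ge m-2$ almost everywhere in $S$,
\[
\int_B|h|^p\,d\mu\le C(\inr S)^p|S|\sum_{j\ge0}(1+j)^{d+p}e^{2-m-j}\le C\kappa^p(\inr S)^p .
\]
This proves \eqref{eq:strain}.

Let $S''=x+\frac12(S-x)$, which is contained in $S\cap B(x,\ell/2)$. On $S''$ we have
\[
e^{-V}\ge e^{-m},\qquad\dpr{u,\nu}=t^2,\qquad\dpr{(\nabla u)\tau,\nu}=2t .
\]
By \eqref{eq:axes}, $S''$ contains a segment parallel to $\tau$ of length $\ell/(2d)$. Taking first and second differences along this segment, we find
\[
\sup_{S''}|2t-\dpr{F\tau,\nu}|\ge c\,\ell,\qquad\sup_{S''}|t^2-\dpr{a,\nu}|\ge c\,\ell^2 .
\]
Since $|S''|=2^{-d}|S|$, the estimates \eqref{eq:far} follow from \eqref{eq:poly} on $S''$.
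\end{proof}

\subsubsection{Choice of the cells}

\begin{proof}[Proof of the lower bound]
Let $\ell$, $S$ and $u$ be as in Lemma~\ref{lem:bend}. Testing \eqref{eq:K} and \eqref{eq:P} with $u$ gives
\begin{equation}\label{eq:lower}
K_p\ge c\,\frac{\ell}{\inr S},\qquad P_p\ge c\,\frac{\ell^2}{\inr S}.
\end{equation}
Next test \eqref{eq:R} with $\mathrm{id}+\eps u$. By \eqref{eq:far}, the left-hand side is at least $c\,\eps\kappa\ell$. On the other hand,
\[
\dist(\mathrm{Id}+\eps\nabla u,\SO)\le\eps|Eu|+O(\eps^2)
\]
uniformly on $\R^d$, and $\mu$ is finite. Letting $\eps\to0^+$, we see that $R_p$ satisfies the same lower bound as $K_p$. We now make two choices of cell.

First take $m=2$, $x=y=x_0$ and $\ell=D$. The hypotheses of Lemma~\ref{lem:bend} hold with $S=L_2$, and $\ell^k/\inr S=D^k/r$.

Second, let $2\le V(x)<\infty$. Take $m=V(x)$, let $y$ be the point of $L_{m-3/2}$ nearest to $x$, and let $\ell=|x-y|$. Then $V>m-\frac32$ in $\intr B$ and $x,y\in S$, so the hypotheses hold again. Choose a ball $B(z,\rho)\subset S$ with $\rho=\inr S$. On the ball $B(\frac34y+\frac14z,\frac14\rho)$, convexity gives
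\[
V\le\tfrac34\big(m-\tfrac32\big)+\tfrac14m<m-1 .
\]
The center of this ball is within distance $\ell$ of $x$. Consequently
\begin{equation}\label{eq:cellalpha}
\alpha_k(x)\le\frac{4\,\ell^k}{\inr S}.
\end{equation}
Inserting both choices into \eqref{eq:lower} gives $K_p,R_p\ge c\A_1(V)$ and $P_p\ge c\A_2(V)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:weight}}
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:upper} with $\eta\equiv1$, together with the lower bound.

By \eqref{eq:alpha} we have $\eta_0\alpha_1\le2D/r$. So Proposition~\ref{prop:upper} applies with $\eta=\eta_0$, $k=1$ and $\A\le3D/r$. This proves the inequalities of Theorem~\ref{thm:weight}. The optimality of the weight is proved in Section~\ref{sec:counter}, along with Example~\ref{ex}. \qed

\subsection{Proof of Corollaries~\ref{cor:equiv} and~\ref{cor:suff}}
Condition (d) of Corollary~\ref{cor:equiv} says that $\A_1(V)<\infty$. So that corollary follows from Theorem~\ref{thm:main}. In the proof of Corollary~\ref{cor:suff}, constants may depend on $V$.

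(i) By hypothesis, the function $\zeta=(1+|\nabla V|^2)^{-1/2}$ is $\Lambda$-Lipschitz. On $\{V\ge\frac12\}$, convexity gives
\[
|\nabla V(z)|\ge\frac{V(z)}{|z-x_0|}\ge\frac1{2D}.
\]
Hence $1/|\nabla V|\le C\zeta$ on that set.

Let $V(x)\ge2$, and solve $z'=-\nabla V(z)/|\nabla V(z)|^2$ with $z(0)=x$. Then $V(z(t))=V(x)-t$. For $t\le\frac32$ the solution stays in the compact set $\{\frac12\le V\le V(x)\}$, so it exists on $[0,\frac32]$. Since $|z'|\le C\zeta(z)$, Gronwall's lemma shows that $\zeta(z(t))$ is comparable to $\zeta(x)$ on this interval. Thus $y=z(\frac32)$ satisfies $|x-y|\le C\zeta(y)$.

Put $\rho=\zeta(y)/(2\Lambda+4)$. On $B(y,\rho)$ we have $\zeta\ge\zeta(y)/2$, and so $|\nabla V|\le2/\zeta(y)$. It follows that $V\le V(y)+\frac12=V(x)-1$ on this ball. Therefore $\alpha_k(x)\le C\zeta(y)^{k-1}\le C$ for $k=1,2$, and Theorem~\ref{thm:main} applies.

(ii) If $V(x)<\infty$, then $V\le\frac12V(x)+1$ on the set $\frac12(x+L_2)$. This set has measure $2^{-d}|L_2|$, and $|z|^2\ge\frac18|x|^2-C$ on it. Integrating $e^{\eps|z|^2}$ over it with respect to $\mu$ gives $V(x)\ge\frac\eps4|x|^2-C$. By \eqref{eq:alpha}, $\alpha_2$ is bounded, and Theorem~\ref{thm:main} applies. \qed

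\section{Potentials for which the inequalities fail}\label{sec:counter}

By Theorem~\ref{thm:main}, we only need to make $\alpha_k$ unbounded. This happens along a valley whose walls are much steeper than its floor.

\begin{lemma}\label{lem:valley}
Let $2\le V(x)<\infty$ and $b,\lambda>0$. Suppose that
\[
V(x+h)\ge V(x)-\tfrac12+b\,h_1+\lambda|h_2|\qquad\text{for all }h\in\R^d .
\]
Then $\alpha_1(x)\ge\lambda/b$ and $\alpha_2(x)\ge2\lambda/b^2$.
\end{lemma}

\begin{proof}
Let $B(x+h,\rho)\subset L_{V(x)-1}$. Apply the hypothesis to $h\pm\rho e_2$, with the sign chosen so that $|h_2\pm\rho|\ge\rho$. This gives $bh_1+\lambda\rho\le-\frac12$. Hence
\[
b|h|\ge\lambda\rho+\tfrac12\ge\max\big\{\lambda\rho,\sqrt{2\lambda\rho}\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Example~\ref{ex} and of the optimality in Theorem~\ref{thm:weight}]
The function $(a,s)\mapsto|a|^\gamma s^{1-\gamma}$ is convex on $\R\times(0,\infty)$ and non-increasing in $s$. Therefore $|x_1|^\gamma(1-|x_2|)^{1-\gamma}$ is convex on the strip $\{|x_2|<1\}$. Extend it by $\infty$, and let $V$ be the lower semicontinuous envelope. Since $V\ge|x_1|^\gamma$, this is a convex potential.

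The tangent plane inequality at $(a,s)=(t,1)$ gives, for $x=(t,0)$ with $t\ge2$,
\[
V(x+h)\ge V(x)+\gamma t^{\gamma-1}h_1+(\gamma-1)t^\gamma|h_2| .
\]
By Lemma~\ref{lem:valley}, $\alpha_1(x)\ge c_\gamma t$ and $\alpha_2(x)\ge c_\gamma t^{2-\gamma}$. So \eqref{eq:K} always fails, and \eqref{eq:P} fails for $\gamma<2$. For $\gamma\ge2$, \eqref{eq:P} holds by Corollary~\ref{cor:suff}(ii).

Now take the second cell from the proof of the lower bound, at the point $x=(t,0)$. By \eqref{eq:dist} its radius satisfies $\ell\le D$. So $\eta_0$ is comparable to $1/t$ on $B(x,\ell)$, uniformly for large $t$. By Lemma~\ref{lem:bend} and \eqref{eq:cellalpha}, any constant in the inequality with the weight $\eta_0^\beta$ is at least a fixed multiple of $t^{1-\beta}$. This is unbounded if $\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We add a sequence of valleys to a radial potential.

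\emph{Construction.} Let $\Theta$ be the convolution of $\max\{s,0\}$ with an even mollifier supported in $[-\frac14,\frac14]$. Then $\Theta$ is smooth and convex, and
\[
\Theta(s)\ge\max\{s,0\},\quad\Theta(0)\le\tfrac14,\quad\Theta=0\text{ on }(-\infty,-1],\quad0\le\Theta'\le1,\quad\Theta''\le C .
\]
Let $V_0(z)=g(|z|)$ be a smooth radial convex potential on $\R^d$. For $j\ge1$, take increasing numbers $t_j\ge1$ with $\sigma_j\coloneqq g'(t_j)>0$, and numbers $a_j\ge1$. Put $\varrho_j=2^{-j}t_j/(4a_j)$, and assume that
\begin{equation}\label{eq:sparse}
\sigma_j\varrho_j\ge1,\qquad\varrho_{j+1}>t_j,\qquad\omega(\varrho_j)\ge j^48^j .
\end{equation}
In particular $\varrho_j$ increases to $\infty$. Define
\[
H_j(z)\coloneqq\sum_\pm\Theta\Big(\sigma_j\big(2^{-j}(z_1-t_j)\pm a_jz_2\big)\Big),\qquad V\coloneqq V_0+\sum_{j\ge1}H_j .
\]
For $|z|\le\varrho_j$, both arguments of $\Theta$ are at most $-2\sigma_ja_j\varrho_j\le-2$. So $H_j$ vanishes on $B(0,\varrho_j)$, and the sum is locally finite. Thus $V\ge V_0$ is a smooth convex potential with $V(0)=0$. Moreover
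\begin{equation}\label{eq:hess}
|D^2H_j(z)|\le C\,a_j^2\sigma_j^2\,\mathbf 1_{\{|z|\ge\varrho_j\}} .
\end{equation}

Let $z_j=t_je_1$. For $i>j$, the function $H_i$ vanishes near $z_j$. For $i<j$, we have $\nabla H_i(z_j)=\beta_ie_1$ with $0\le\beta_i\le2^{1-i}\sigma_j$, because $\sigma_i\le\sigma_j$. Finally, $H_j(z_j)\le\frac12$ and
\[
H_j(z_j+h)\ge\sigma_j\big(2^{-j}h_1+a_j|h_2|\big).
\]
We add this to the tangent plane inequality for the convex function $V-H_j$ at $z_j$. The result is
\[
V(z_j+h)\ge V(z_j)-\tfrac12+b_jh_1+a_j\sigma_j|h_2|,
\]
where $b_j=\sigma_j+\sum_{i<j}\beta_i+2^{-j}\sigma_j\le3\sigma_j$. Since $V(z_j)\to\infty$, Lemma~\ref{lem:valley} gives, for large $j$,
\begin{equation}\label{eq:blow}
\alpha_1(z_j)\ge\frac{a_j}{3},\qquad\alpha_2(z_j)\ge\frac{2a_j}{9\sigma_j}.
\end{equation}

In each of the three cases below, $\varrho_j\to\infty$ as $t_j\to\infty$ with $j$ fixed, and $\sigma_j$ stays bounded away from zero. So \eqref{eq:sparse} is achieved by choosing $t_1,t_2,\dots$ large, one after the other.

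\emph{Proof of} (i). Take $g(t)=t^2/2$ and $a_j=j$. Then $D^2V\ge\mathrm{Id}$ and $\nabla V(0)=0$, so $|\nabla V(z)|\ge|z|$. Here $\sigma_j=t_j=4j2^j\varrho_j$. By \eqref{eq:hess} and \eqref{eq:sparse},
\[
\sum_j|D^2H_j(z)|\le C\sum_{j:\,\varrho_j\le|z|}j^44^j|z|^2\le C\,\omega(|z|)\,|\nabla V(z)|^2 .
\]
By \eqref{eq:blow}, $\A_1(V)=\infty$.

\emph{Proof of} (ii). Take $g(t)=\sqrt{1+t^2}-1$ and $a_j=j$. Then $D^2V_0$ is bounded and $\frac12\le\sigma_j\le1$. So \eqref{eq:hess} and \eqref{eq:sparse} give $|D^2V(z)|\le C\omega(|z|)$. By \eqref{eq:blow}, $\A_2(V)=\infty$.

\emph{Proof of} (iii). The function
\[
\phi(t)=1+\sup_{0\le s\le2t}\frac{2s}{\omega(s)}
\]
is non-decreasing, and $\phi(t)=o(t)$ as $t\to\infty$. Its primitive $\Phi(t)=\int_0^t\phi$ is convex and satisfies
\[
\Phi(t)\ge t,\qquad\Phi(t)\ge\tfrac t2\,\phi\big(\tfrac t2\big)\ge\frac{t^2}{\omega(t)} .
\]
Let $V_0$ be the convolution of $\Phi(|\cdot|)$ with a compactly supported radial mollifier, minus its value at the origin. It is a smooth radial convex potential. By Jensen's inequality $V_0(z)\ge|z|^2/\omega(|z|)-C$, and its profile satisfies $g'(t)=o(t)$. Take $a_j=j\max\{1,\sigma_j\}$. By \eqref{eq:blow}, $\A_2(V)=\infty$.

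In all three cases, the conclusion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} G.~Acosta, R.~G.~Dur\'an and F.~L\'opez Garc\'ia, \emph{Korn inequality and divergence operator: counterexamples and optimality of weighted estimates}, Proc. Amer. Math. Soc. \textbf{141} (2013), 217--232.

\bibitem{ARB} A.~Arroyo-Rabasa and P.~Bonicatto, \emph{A Bourgain--Brezis--Mironescu representation for functions with bounded deformation}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{BS} H.~P.~Boas and E.~J.~Straube, \emph{Integral inequalities of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc. \textbf{103} (1988), 172--176.

\bibitem{Bobkov} S.~G.~Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. \textbf{27} (1999), 1903--1921.

\bibitem{CDHMM} K.~Carrapatoso, J.~Dolbeault, F.~H\'erau, S.~Mischler and C.~Mouhot, \emph{Weighted Korn and Poincar\'e--Korn inequalities in the Euclidean space and associated operators}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 1565--1596.

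\bibitem{CDM} S.~Conti, G.~Dolzmann and S.~M\"uller, \emph{Korn's second inequality and geometric rigidity with mixed growth conditions}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 437--454.

\bibitem{CS} S.~Conti and B.~Schweizer, \emph{Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance}, Comm. Pure Appl. Math. \textbf{59} (2006), 830--868.

\bibitem{CD} M.~Costabel and M.~Dauge, \emph{On the inequalities of Babu\v ska--Aziz, Friedrichs and Horgan--Payne}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 873--898.

\bibitem{CF} T.~A.~Courtade and M.~Fathi, \emph{Stability of the Poincar\'e--Korn inequality}, arXiv:2405.01441.

\bibitem{Duan} R.~Duan, \emph{Hypocoercivity of linear degenerately dissipative kinetic equations}, Nonlinearity \textbf{24} (2011), 2165--2189.

\bibitem{Duran} R.~G.~Dur\'an, \emph{An elementary proof of the continuity from $L^2_0(\Omega)$ to $H^1_0(\Omega)^n$ of Bogovskii's right inverse of the divergence}, arXiv:1103.3718.

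\bibitem{FJM} G.~Friesecke, R.~D.~James and S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002), 1461--1506.

\bibitem{HP} C.~O.~Horgan and L.~E.~Payne, \emph{On inequalities of Korn, Friedrichs and Babu\v ska--Aziz}, Arch. Ration. Mech. Anal. \textbf{82} (1983), 165--179.

\bibitem{JK} R.~Jiang and A.~Kauranen, \emph{Korn's inequality and John domains}, arXiv:1603.01047.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. \textbf{13} (1995), 541--559.

\bibitem{KO} V.~A.~Kondratiev and O.~A.~Oleinik, \emph{Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities}, Russian Math. Surveys \textbf{43} (1988), no.~5, 65--119.

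\bibitem{LG} F.~L\'opez Garc\'ia, \emph{Weighted Korn inequality on John domains}, arXiv:1612.04445.

\bibitem{Mengesha} T.~Mengesha, \emph{Nonlocal Korn-type characterization of Sobolev vector fields}, Commun. Contemp. Math. \textbf{14} (2012), 1250028.

\end{thebibliography}

\end{document}
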